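\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\Fl}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ch}{\mathfrak{c}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{eg}{Example}[section]

\begin{document}

\title{The Depth of Feynman Graph Integrals on Elliptic Curves}
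\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact degree in $1/\im\tau$ of the heat kernel graph integrals on elliptic curves, for every graph with even decorations and for almost all other decorations. For arbitrary decorations, finding this degree is at least as hard as deciding whether a permanent vanishes. These results, and almost modularity itself, are proved with any integer matrix in place of the incidence matrix of a graph.
\end{abstract}

\section{Introduction}

The amplitudes $F_g$ of the topological string on an elliptic curve are modular, and their failure to be holomorphic is governed by the anomaly equation of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV}. Dijkgraaf \cite{D} wrote their holomorphic limits as sums over graphs. Kaneko and Zagier \cite{KZ} proved that these sums are quasi-modular and found their highest term in the Eisenstein series $E_2$. In this paper we measure the failure of holomorphy for each graph separately.

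An \emph{almost modular form} of weight $k$ is a function on the upper half-plane which transforms with weight $k$ under $SL(2,\Z)$ and has an expansion
\[
 f(\tau,\bar\tau)=\sum_{i=0}^N \frac{f_i(\tau)}{(\im\tau)^i}
\]
with holomorphic $f_i$. The $f_i$ are unique, and the largest $i$ with $f_i\neq0$ is the \emph{depth} of $f$.

Li \cite{Li} attached to a graph $\Gamma$ with edge set $E$ an integral $W_\Gamma$, regularized by the heat kernel, and proved that it is almost modular of weight $2|E|$. His induction bounds the depth by $|E|$. Li and Zhou \cite{LZ1} used a principal value instead. They showed that their integral lies in $\C[E_2^*,E_4,E_6]$, where $E_2^*=E_2-\frac{3}{\pi\im\tau}$, and that $f_0$ is the average of the $A$-cycle integrals studied in \cite{BBBM,GM,OP}. Wang and Yan \cite{WY} proved that heat kernel and principal value regularizations agree. The anomaly equations of Li--Zhou \cite{LZ2} and Yang \cite{Y} compute the $f_i$ by recursions with terms of both signs. For trivalent graphs, the $A$-cycle average vanishes exactly when there is a bridge \cite{BBBM}. To our knowledge the depth has not been determined for general graphs. The answer is as follows.

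\begin{thm}\label{main}
If $\Gamma$ has a bridge, then $W_\Gamma=0$. Otherwise $W_\Gamma$ has depth exactly $|E|$, and
\[
 f_{|E|}=(-1)^{b}\,4^{-|E|}\,T_\Gamma(0,1).
\]
Here $b$ is the first Betti number and $T_\Gamma$ is the Tutte polynomial.
\end{thm}

Li also puts $n_e\geq0$ holomorphic derivatives on each edge $e$, which gives an integral $W_{(\Gamma,n)}$. The depth is then more delicate. Write $|n|=\sum n_e$ and $E^+=\{e:n_e>0\}$. For $\Gamma$ without bridges, let
\[
 \kappa=\min\{\,b(H):\ E^+\subset H\subset E,\ H\text{ has no bridge}\,\}.
\]
The integral makes sense for a \emph{generalized graph}, in which the differences $z_{h(e)}-z_{t(e)}$ are replaced by arbitrary integral linear forms (Section \ref{sec-graph}). Theorem \ref{main} holds in that generality, as does our main result.

\begin{thm}\label{main2}
Let $(\Gamma,n)$ be a decorated generalized graph.
\begin{enumerate}
\item The integral $W_{(\Gamma,n)}$ exists and is an element of $\pi^{|E|+|n|}\,\Q[E_2^*,E_4,E_6]$ of weight $2|E|+|n|$. It vanishes if $\Gamma$ has a bridge, or a block on which $n$ has odd sum.
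\item If $\Gamma$ has no bridge, then
\begin{equation}\label{bound}
 \depth W_{(\Gamma,n)}\leq |E|-\kappa,
\end{equation}
with equality whenever all $n_e$ are even. In that case $f_i(i\infty)\neq0$ exactly for $|E|-b\leq i\leq|E|-\kappa$, and these values alternate in sign.
\item If $\Gamma$ has no bridge, equality holds in \eqref{bound} for a set of density one among the decorations with even sum on every block.
\end{enumerate}
\end{thm}

Equality does not hold for all decorations in (3). Proposition \ref{permanent} builds, from a matrix with entries $0,\pm1$, an ordinary graph for which equality holds precisely when the permanent is non-zero. So the exceptions have no efficient description unless the polynomial hierarchy collapses.

For ordinary graphs, part (1) essentially follows from the works cited above. Our proof, which covers all integer matrices, turns the regularized integral into an absolutely convergent one by a single deformation that does not depend on $\tau$. It owes to Zhou \cite{Z} and Brown--Dupont \cite{BD} the idea of reading such an integral as a cohomological pairing. The lower bound for the depth comes from the values $f_i(i\infty)$. We express them as moments of positive densities, which are analogous to the volumes that Eskin and Okounkov \cite{EO} extract from counts of torus covers.

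Sections 2 and 3 set up the propagator and reduce the graph integral to bridgeless subgraphs. Section 4 gives the convergent formula, and Section 5 proves modularity. Section 6 computes the depth, and Section 7 treats odd decorations. The estimates are collected in two appendices.

\section{BCOV propagator}

Let $\Lambda_\tau=\Z\oplus\tau\Z$ and $E_\tau=\C/\Lambda_\tau$. We write
\[
 y=\im\tau,\qquad Y=\frac1{4y},\qquad q=e^{2\pi i\tau},\qquad \pa=\frac{\pa}{\pa z}.
\]
The heat kernel and the BCOV propagator are
\[
 K_t(z)=\sum_{\lambda\in\Lambda_\tau}g_t(z+\lambda),\quad g_t(z)=\frac{e^{-|z|^2/4t}}{4\pi t},\qquad P_{\epsilon,L}=\int_\epsilon^L\pa^2K_t\,dt .
\]
Derivatives of $K_t$ decay exponentially as $t\to\infty$, so we may take $L=\infty$. Put $Q_\epsilon=P_{\epsilon,\infty}+Y$. This is a smooth even function on $E_\tau$ with mean value $Y$. The heat equation gives
\begin{equation}\label{dbar}
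 \pa_{\bar z}\,\pa^nQ_\epsilon=-\tfrac14\,\pa^{n+1}K_\epsilon .
\end{equation}

\begin{lem}[{\cite[Lemmas 2.1, 2.2]{Li}}]\label{limit}
As $\epsilon\to0$, the function $Q_\epsilon$ converges with all derivatives, locally uniformly on $E_\tau\setminus\{0\}$, to
\begin{equation}\label{Q}
 Q(z)=\frac{\wp(z)}{4\pi}+\frac{\pi}{12}E_2=\frac1{4\pi}\sum_{m\in\Z}\frac{\pi^2}{\sin^2\pi(z+m\tau)} .
\end{equation}
The value $\pa^nQ_\epsilon(0)$ is zero for odd $n$, and tends to $\frac{(n+1)!\,\zeta(n+2)}{2\pi}E_{n+2}$ for even $n\geq0$.
\end{lem}

(The constant $\pi/12$ is misprinted as $1/12\pi$ in the second of the cited lemmas.) We will expand $Q$ along both periods. For real $k,x$, with $\{x\}$ the fractional part, let $p(0,x)=1$ and otherwise
\[
 p(k,x)=\frac{k\,e^{-k\{x\}}}{1-e^{-k}}\quad(x\notin\Z),\qquad p(k,x)=\frac{|k|}{e^{|k|}-1}\quad(x\in\Z).
\]
For fixed $x$ this is positive, continuous and exponentially decreasing in $k$.

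\begin{lem}
For $0<\im z<y$,
\begin{equation}\label{A}
 \pa^nQ(z)=-\pi(2\pi i)^n\sum_{k\in\Z\setminus\{0\}}\frac{k^{n+1}e^{2\pi ikz}}{1-q^k}.
\end{equation}
For $\tau=iy$ and real $x,s$ with $x\notin\Z$,
\begin{equation}\label{B}
 \pa^nQ(x+is)=2Y\sum_{k\in8\pi Y\Z}(-k)^n\,p(k,x)\,e^{-iks}.
\end{equation}
\end{lem}
\begin{proof}
It suffices to take $n=0$. For \eqref{A}, insert into \eqref{Q} the expansion $\sin^{-2}\pi z=-4\sum_{k>0}ke^{\pm2\pi ikz}$, valid for $\pm\im z>0$. For \eqref{B}, the identity $u^{-2}=\int_0^\infty ke^{-ku}dk$ for $\re u>0$ gives
\[
 \frac{\pi^2}{\sin^2\pi(x+is)}=\sum_{m\in\Z}\frac1{(x+is+m)^2}=\int_\R p(k,x)e^{-iks}\,dk .
\]
Now apply Poisson summation over $s+y\Z$, noting that $2\pi/y=8\pi Y$.
\end{proof}

\section{Graph integrals}\label{sec-graph}

\begin{dfn}
A \textbf{generalized graph} $\Gamma$ is a finite family $(a_e)_{e\in E}$ of linear forms $\Z^d\to\Z$. Given a decoration $n:E\to\Z^{\geq0}$, we set
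\[
 W_{(\Gamma,n)}=\lim_{\substack{\epsilon\to0\\ L\to\infty}}\int_{E_\tau^d}\prod_{e\in E}(\pa^{n_e}P_{\epsilon,L})(a_ez)\,d\mu(z),
\]
where $\mu$ is the Haar probability measure. We write $W_\Gamma$ when $n=0$.
\end{dfn}

For a directed graph on $d$ vertices, take $a_ez=z_{h(e)}-z_{t(e)}$, with $h(e)$ the head and $t(e)$ the tail. This gives the integral of \cite{Li}.

For $S\subset E$, let $r(S)$ be the rank of $(a_e)_{e\in S}$. The lattice of \emph{flows}
\[
 \Fl_S=\Big\{k\in\Z^S:\ \sum_{e\in S}k_ea_e=0\Big\}
\]
has rank $b(S)=|S|-r(S)$, and $b=b(E)$. An edge $e$ is a \emph{self-loop} if $a_e=0$. It is a \emph{bridge} of $S$ if $k_e=0$ for all $k\in\Fl_S$. The \emph{blocks} of $S$ form the finest partition $S=\bigsqcup S_i$ with $\Fl_S=\bigoplus\Fl_{S_i}$. For ordinary graphs these words have their usual meanings.

The map $z\mapsto(a_ez)_{e\in S}$ carries $\mu$ to the Haar measure on its image. This image is the subgroup of $E_\tau^S$ defined by $\sum k_ez_e=0$ for $k\in\Fl_S$. Hence an integral of the form $\int\prod_{e\in S}\psi_e(a_ez)\,d\mu$ depends on the $a_e$ only through $\Fl_S$, and in computing it we may assume $d=r(S)$. It factors over the blocks, and a bridge $e$ contributes the mean value of $\psi_e$.

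\begin{lem}\label{exists}
The limit $W_{(\Gamma,n)}$ exists. It is zero if $\Gamma$ has a bridge, or a block on which $n$ has odd sum. For every $S\subset E$ the following limit also exists:
\[
 F_S=\lim_{\epsilon\to0}\int_{E_\tau^d}\prod_{e\in S}\pa^{n_e}Q_\epsilon(a_ez)\,d\mu .
\]
\end{lem}
\begin{proof}
Self-loops give constant factors, which converge by Lemma \ref{limit}. For the other edges, integrate over $z$ first. By Lemma \ref{estimate}, the remaining integral over the heat parameters converges absolutely. The same applies to $F_S$ after expanding $Q_\epsilon=P_{\epsilon,\infty}+Y$. Finally, $\pa^{n_e}P_{\epsilon,L}$ has mean zero, and the integral of a block with odd sum changes sign under $z\mapsto-z$.
\end{proof}

For $H\subset E$ put
\[
 T(H)=\sum_{\substack{H\subset S\subset E\\ b(S)=b(H)}}(-1)^{r(E)-r(S)} .
\]
This is the value at $(0,1)$ of the Tutte polynomial of the contracted matroid $\Gamma/H$.

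\begin{prop}\label{reduction}
With the sum over bridgeless $H$ such that $E^+\subset H\subset E$,
\begin{equation}\label{expansion}
 W_{(\Gamma,n)}=\sum_H(-1)^{b-b(H)}\,T(H)\,Y^{|E|-|H|}\,F_H .
\end{equation}
If $\Gamma$ has no bridge, every $T(H)$ is positive.
\end{prop}
\begin{proof}
Substituting $P_{\epsilon,\infty}=Q_\epsilon-Y$ gives $W_{(\Gamma,n)}=\sum_{S\supset E^+}(-Y)^{|E|-|S|}F_S$. Let $H$ be $S$ with its bridges removed. It is the unique bridgeless subset of $S$ with $b(H)=b(S)$. The mean of $\pa^{n_e}Q_\epsilon$ is $Y$ if $n_e=0$ and zero otherwise. So $F_S=Y^{|S|-|H|}F_H$ if $E^+\subset H$, and $F_S=0$ otherwise. Since $|E|-|S|=b-b(H)+r(E)-r(S)$, collecting terms gives \eqref{expansion}.

The Tutte value at $(0,1)$ is $1$ for a matroid with only self-loops, and $0$ for one with a bridge. If $e$ is neither a self-loop nor a bridge, it is the sum of the values for the deletion and the contraction of $e$. It is therefore non-negative. Contraction creates no bridges, so by induction it is positive when there are none.
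\end{proof}

\section{Anti-holomorphic dependence}

In this section $S$ is non-empty, has no self-loops, and $d=r(S)$. We write $z=\xi+\tau\eta$ with $\xi,\eta\in\R^d$, which identifies $E_\tau^d$ with $X=\R^{2d}/\Z^{2d}$. The meromorphic function
\[
 \phi_S(z)=\prod_{e\in S}\pa^{n_e}Q(a_ez)
\]
has its poles on the affine subspaces $\Pi_{e,\lambda}=\{(a_e\xi,a_e\eta)=\lambda\}$, for $e\in S$ and $\lambda\in\Z^2$. These form a locally finite family which is independent of $\tau$.

\begin{lem}
There is a smooth map $R:\R^{2d}\to\R^{2d}$ which commutes with integer translations and sends a neighborhood of each $\Pi_{e,\lambda}$ into $\Pi_{e,\lambda}$.
\end{lem}
\begin{proof}
Every point is the center of a ball which meets only the subspaces through that point. Choose finitely many such balls whose integer translates cover $\R^{2d}$. Let $o_i$ be the centers of all the translates, and let $\psi_i$ be a subordinate partition of unity compatible with translations. Put $R=\sum\psi_io_i$. Near a point of $\Pi_{e,\lambda}$, only balls meeting $\Pi_{e,\lambda}$ contribute. There $R$ is a convex combination of points of $\Pi_{e,\lambda}$.
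\end{proof}

We regard $R$ as a self-map of $X$. The homotopy $\mathcal R(u,\cdot)=(1-u)\,\mathrm{id}+uR$, $0\leq u\leq1$, maps each $\Pi_{e,\lambda}$ into itself.

Write $d\xi=d\xi_1\wedge\dots\wedge d\xi_d$, and likewise $d\eta$. Orient $X$ by $d\mu=d\xi\wedge d\eta$. For $\sigma\in\C$ let
\[
 \omega_\sigma=\bigwedge_{j=1}^d(d\xi_j+\sigma\,d\eta_j),\qquad\text{so that}\quad\omega_\tau\wedge\omega_\sigma=(\sigma-\tau)^d\,d\mu .
\]
The form $\omega_\sigma$ is divisible by $d(a_e\xi+\sigma a_e\eta)$, so it restricts to zero on $\Pi_{e,\lambda}$. Hence $R^*\omega_\sigma$ vanishes on a fixed neighborhood of the poles, and the integral
\begin{equation}\label{G}
 G_S(\tau,\sigma)=(\sigma-\tau)^{-d}\int_X\phi_S\,\omega_\tau\wedge R^*\omega_\sigma
\end{equation}
has a smooth integrand. This integrand is holomorphic in $\tau$ and polynomial of degree at most $d$ in $\sigma$. Therefore
\begin{equation}\label{poly}
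 G_S(\tau,\sigma)=\sum_{j=0}^{r(S)}c_{S,j}(\tau)\Big(\frac{i}{2(\tau-\sigma)}\Big)^j
\end{equation}
with holomorphic coefficients $c_{S,j}$. We now evaluate $G_S$ at $\sigma=\bar\tau$, $\infty$ and $0$.

\begin{prop}\label{convergent}
We have $F_S=G_S(\tau,\bar\tau)=\sum_{j=0}^{r(S)}c_{S,j}(\tau)\,Y^j$.
\end{prop}
\begin{proof}
Let $\phi_\epsilon=\prod_{e\in S}\pa^{n_e}Q_\epsilon(a_ez)$. It converges to $\phi_S$ uniformly on the support of $R^*\omega_{\bar\tau}$. The homotopy formula gives
\[
 R^*\omega_{\bar\tau}-\omega_{\bar\tau}=d\beta,\qquad\beta=\int_0^1\big(\iota_{\pa/\pa u}\mathcal R^*\omega_{\bar\tau}\big)\,du .
\]
So we must show that $\int_X\phi_\epsilon\,\omega_\tau\wedge d\beta\to0$. Since $\omega_\tau=dz_1\wedge\dots\wedge dz_d$, Stokes' theorem and \eqref{dbar} turn this integral into
\begin{equation}\label{error}
 \pm\frac14\sum_{e\in S}\int_X\Psi_e\;\pa^{n_e+1}K_\epsilon(a_ez)\prod_{e'\neq e}\pa^{n_{e'}}Q_\epsilon(a_{e'}z)\,d\mu,\qquad \Psi_e\,d\mu=d(a_e\bar z)\wedge\omega_\tau\wedge\beta .
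\end{equation}
Near $\Pi_{e,\lambda}$ let $w=a_ez-\lambda_1-\lambda_2\tau$. There $w\circ R=0$, so $\mathcal R^*\omega_{\bar\tau}$ is divisible by $d((1-u)\bar w)$. Thus $\beta=\bar w\,\beta'+d\bar w\wedge\beta''$ with smooth forms $\beta',\beta''$, and $\Psi_e/\bar w$ is smooth. Cutting off this quotient gives $\Phi_e\in C^\infty(X)$ with $\Psi_e=\bar w\,\Phi_e$ near $\{a_ez=0\}$.

Since $\bar w\,\pa^mg_\epsilon(w)=-4\epsilon\,\pa^{m+1}g_\epsilon(w)$, we obtain, uniformly on $X$ and for some $\delta>0$,
\[
 \Psi_e\,\pa^{n_e+1}K_\epsilon(a_ez)=-4\epsilon\,\Phi_e\,\pa^{n_e+2}K_\epsilon(a_ez)+O(e^{-\delta/\epsilon}).
\]
The other factors in \eqref{error} are bounded by a power of $1/\epsilon$, so the last term is negligible. For the first term, expand each $Q_\epsilon=Y+\int_\epsilon^\infty\pa^2K_t\,dt$ and apply Lemma \ref{estimate} with $t_e=\epsilon$. Its contribution is $O(\epsilon\cdot\epsilon^{c-1})$ with $c>0$, which tends to zero.
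\end{proof}

The hyperplanes $a_ex\in\Z$, $e\in S$, cut $\R^d/\Z^d$ into finitely many open rational polytopes. We call them \emph{chambers}, and fix a point $x_\ch$ in each chamber $\ch$. Because $\pa_{\eta_j}\phi_S=\tau\,\pa_{\xi_j}\phi_S$, the integral of $\phi_S$ over $\xi\in\R^d/\Z^d$ is constant as $\eta$ moves in a chamber. The same holds with $\xi$ and $\eta$ exchanged.

\begin{prop}\label{cycles}
With integrals over $\R^d/\Z^d$,
\[
 c_{S,0}(\tau)=\sum_\ch\vol(\ch)\int\phi_S(\xi+\tau x_\ch)\,d\xi,\qquad
 G_S(\tau,0)=\sum_\ch\vol(\ch)\int\phi_S(x_\ch+\tau\eta)\,d\eta .
\]
\end{prop}
\begin{proof}
Letting $\sigma\to\infty$ in \eqref{G} gives $c_{S,0}=\int_X\phi_S\,\omega_\tau\wedge R^*d\eta$. Let $\chi(\eta)$ be smooth with compact support in the union of the chambers. The closed form $\mathcal R^*(\chi\,d\eta)$ vanishes near $[0,1]\times\Pi_{e,\lambda}$, and $\phi_S\,\omega_\tau$ is closed away from the poles. Stokes' theorem on $[0,1]\times X$ gives
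\[
 \int_X\phi_S\,\omega_\tau\wedge R^*(\chi\,d\eta)=\int\chi(\eta)\Big(\int\phi_S\,d\xi\Big)d\eta .
\]
Let $\chi\geq0$ increase to $1$ on the chambers. The right side tends to the stated sum. The differential of a smooth function vanishes almost everywhere on a level set, so $R^*d\eta=0$ almost everywhere on the set where $(a_e\eta)\circ R\in\Z$. By dominated convergence the left side tends to $c_{S,0}$. The second formula is proved in the same way, using $\omega_0=d\xi$ and $\omega_\tau\wedge d\xi=(-\tau)^d\,d\mu$.
\end{proof}

For ordinary graphs, the first formula is the theorem on $A$-cycle integrals of \cite{LZ1}.

By Lemma \ref{limit}, a self-loop multiplies $F_S$ by a constant multiple of a holomorphic Eisenstein series, and it does not change $r(S)$. Also $F_\emptyset=1$. So we may write $F_S=\sum_{j\leq r(S)}c_{S,j}Y^j$ for every $S\subset E$.

\section{Modularity}

\begin{lem}\label{cusp}
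Each $c_{S,j}$ is a holomorphic function of $q$ in the disc $|q|<1$.
\end{lem}
\begin{proof}
We may assume that $S$ has no self-loops. The function $F_S$ is invariant under $\tau\mapsto\tau+1$, hence so are its coefficients. Let $|\re\tau|\leq\frac12$ and $y\geq1$. On the support of $R^*\omega_\sigma$, the points $(a_e\xi,a_e\eta)$ stay away from $\Z^2$. So $a_ez$ stays away from $\Lambda_\tau$, uniformly in $\tau$, and $\phi_S$ is uniformly bounded there by the series \eqref{Q}. By \eqref{G}, $c_{S,j}$ grows at most polynomially in $y$. Its singularity at $q=0$ is therefore removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
In view of Lemma \ref{exists} we may assume that $|n|$ is even. If $\gamma\in SL(2,\Z)$ has automorphy factor $J$ at $\tau$, then $\Lambda_{\gamma\tau}=J^{-1}\Lambda_\tau$. As in \cite{Li}, rescaling gives
\[
 (\pa^mP^{\gamma\tau}_{\epsilon,L})(z)=J^{m+2}\,(\pa^mP^{\tau}_{|J|^2\epsilon,|J|^2L})(Jz).
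\]
So $W_{(\Gamma,n)}$ has weight $2|E|+|n|$. By \eqref{expansion} and Lemma \ref{cusp}, it is almost modular with all $f_i$ holomorphic at $q=0$. Such forms make up the ring $\C[E_2^*,E_4,E_6]$, and $f\mapsto f_0$ is an isomorphism onto the polynomial ring $\C[E_2,E_4,E_6]$ \cite{KZ}. The generators have rational expansions. It thus remains to show that $f_0=c_{E,0}$ lies in $\pi^{|E|+|n|}\Q[[q]]$.

A self-loop contributes a factor in $\pi^{1+n_e}\Q[[q]]$. If there are none, Proposition \ref{cycles} and \eqref{A} give
\[
 f_0=(-\pi)^{|E|}(2\pi i)^{|n|}\sum_\ch\vol(\ch)\sum_{\substack{k\in\Fl_E\\ \text{all }k_e\neq0}}q^{\sum_ek_e\{a_ex_\ch\}}\prod_{e\in E}\frac{k_e^{\,n_e+1}}{1-q^{k_e}} .
\]
The exponent equals $-\sum k_e\lfloor a_ex_\ch\rfloor$, an integer. So each term of the inner sum lies in $\Z[[q]]$, with order at least a positive constant times $\sum|k_e|$. The volumes are rational, which completes the proof.
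\end{proof}

\section{Depth}

For $S\subset E$, give $\Fl_S\otimes\R$ the Lebesgue measure for which $\Fl_S$ has covolume one. Define
\[
 \rho_S(k)=\int_{\R^d/\Z^d}\prod_{e\in S}p(k_e,a_ex)\,dx,\qquad
 \V(S,n)=\frac1{(4\pi)^{b(S)}}\int_{\Fl_S\otimes\R}\rho_S(k)\prod_{e\in S}(-k_e)^{n_e}\,dk,
\]
with $\V(\emptyset,n)=1$. Both factor over the blocks of $S$. If $S$ has no self-loops and $k\in\Fl_S\otimes\R$, then $\sum k_e\{a_ex\}$ is constant on each chamber. Hence
\begin{equation}\label{rho}
 \rho_S(k)=\sum_\ch\vol(\ch)\prod_{e\in S}p(k_e,a_ex_\ch).
\end{equation}
So for every $S$, the density $\rho_S$ is continuous, positive and exponentially decreasing. In particular, $\V(S,n)>0$ if all $n_e$ are even.

\begin{prop}\label{volume}
We have $c_{S,j}(i\infty)=0$ for $j<r(S)$, and $c_{S,r(S)}(i\infty)=\V(S,n)$.
\end{prop}
\begin{proof}
For a self-loop this follows from Lemma \ref{limit}, since $\int_\R k^np(k,0)\,dk$ is $2(n+1)!\,\zeta(n+2)$ for even $n$ and zero for odd $n$. So assume that there are no self-loops.

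Take $\tau=iy$ and insert \eqref{B} into the second formula of Proposition \ref{cycles}. The integration over $\eta$ selects the flows. By \eqref{rho},
\[
 G_S(iy,0)=(2Y)^{|S|}\sum_{k\in8\pi Y\Fl_S}\rho_S(k)\prod_{e\in S}(-k_e)^{n_e}.
\]
This is a Riemann sum over a lattice of covolume $(8\pi Y)^{b(S)}$. Thus, as $y\to\infty$,
\[
 G_S(iy,0)=(2Y)^{r(S)}\big(\V(S,n)+o(1)\big).
\]
On the other hand, \eqref{poly} and Lemma \ref{cusp} give
\[
 G_S(iy,0)=\sum_{j=0}^{r(S)}c_{S,j}(i\infty)\,(2Y)^j+O(e^{-2\pi y}).
\]
The proposition follows by comparing the two expressions.
\end{proof}

Together with \eqref{expansion}, this gives the whole constant Fourier coefficient of the graph integral.

\begin{cor}
For every decorated generalized graph, with $H$ as in \eqref{expansion},
\begin{equation}\label{constant}
 \sum_i\frac{f_i(i\infty)}{y^i}=\sum_H(-1)^{b-b(H)}\,T(H)\,\V(H,n)\,Y^{|E|-b(H)} .
\end{equation}
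\end{cor}

\begin{proof}[Proof of Theorem \ref{main2}(2) and Theorem \ref{main}]
Let $\Gamma$ have no bridge. The term of $H$ in \eqref{expansion} has degree at most $|E|-|H|+r(H)=|E|-b(H)$ in $Y$. This proves \eqref{bound}.

If all $n_e$ are even, then $T(H)\V(H,n)>0$ for every $H$. So all contributions to a given power of $Y$ in \eqref{constant} have the same sign, and the signs alternate. It remains to see that $b(H)$ takes every value from $\kappa$ to $b$. Start from a set $H_0$ realizing $\kappa$ and add the other edges one at a time. The Betti number grows by at most one at each step. Discarding the bridges of an intermediate set preserves its Betti number and keeps $H_0$.

For $n=0$, the only $H$ with $b(H)=0$ is the empty set. Its term in \eqref{expansion} is $(-1)^bT_\Gamma(0,1)Y^{|E|}$.
\end{proof}

\begin{eg}
For two parallel edges, $\V=\frac1{4\pi}\int_\R\frac{k^2\,dk}{4\sinh^2(k/2)}=\frac\pi6$. For three parallel edges, \eqref{constant} therefore begins with $2Y^3-3\cdot\frac\pi6Y^2$. This agrees with the known value (see \cite{Y})
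\[
 W_\Gamma=\frac{\pi^3}{8640}\big(-10(E_2^*)^3+6E_2^*E_4+4E_6\big)=2Y^3-\frac\pi2Y^2+\frac{\pi^2}{30}Y+O(q).
\]
\end{eg}

\begin{eg}
Let $\Gamma$ be the complete graph on four vertices, with even decorations. The depth is $6$ if $E^+$ is empty, $5$ if $E^+$ is one edge, $4$ if $E^+$ consists of the three edges at a vertex, and $3$ if $E^+=E$.
\end{eg}

\section{Odd decorations}

When some $n_e$ are odd, the integrand of $\V$ may change sign. Appendix B shows that exact cancellation is nevertheless rare.

\begin{prop}\label{generic}
Let $H$ be bridgeless. Among the $n\in\{1,\dots,N\}^H$ with even sum on every block of $H$, the proportion with $\V(H,n)=0$ tends to zero as $N\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main2}(3)]
Density is measured in the boxes $\{0,\dots,N\}^E$. Outside a set of density zero we have $E^+=E$. Then $\kappa=b$, and \eqref{constant} has the single term $\V(E,n)Y^{|E|-b}$. Apply Proposition \ref{generic}.
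\end{proof}

The exceptions can encode an arbitrary permanent.

\begin{prop}\label{permanent}
Let $M$ be an $m\times m$ matrix with entries $0,\pm1$ and no zero row, where $m\geq2$. One can construct the following in polynomial time, both without bridges and with all $n_e\in\{0,1\}$.
\begin{enumerate}
\item An ordinary decorated graph whose integral has depth $|E|-1$ if and only if $\per M\neq0$. It has $\kappa=1$ as soon as one term of the permanent is non-zero.
\item A decorated generalized graph whose integral is non-zero if and only if $\per M\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take disjoint edges $u_i^-\to u_i^+$ (rows) and $v_j^-\to v_j^+$ (columns), $1\leq i,j\leq m$, each with decoration $1$. Add undecorated edges as follows. Join every $u_i^-$ to all the vertices $v_j^\pm$. Join $u_i^+$ to $v_j^-$ if $M_{ij}=1$, and to $v_j^+$ if $M_{ij}=-1$. This graph is $2$-connected.

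The sets $H$ in \eqref{expansion} all have $b(H)\geq1$. Those with $b(H)=1$ are the cycles through all rows and columns. They have length $4m$ and meet rows and columns alternately. They contain every vertex, so $T(H)=1$. Let $\sgn H$ be $-1$ raised to the number of decorated edges traversed backwards. As $Q_\epsilon$ is even and $\pa Q_\epsilon$ is odd, $F_H=\sgn(H)F_{H_*}$, where $H_*$ is a coherently oriented $4m$-cycle with decorations $1,0,1,0,\dots$. The integrand of $\V(H_*,n)$ is $k^{2m}\rho_{H_*}$, so $c_{H_*,4m-1}\neq0$ by Proposition \ref{volume}. Hence $f_{|E|-1}$ is a non-zero function times $\sum_H\sgn H$.

Suppose that in $H$ some column has both ends joined to vertices $u^-$. Exchanging the two ends of the first such column is a sign-reversing involution, so these cycles cancel. There are $m$ vertices $u^-$, so in every other cycle each column is joined to one $u^-$ and one $u^+$. Such a cycle is specified by a cyclic order of the rows and a permutation $s$ with all $M_{i,s(i)}\neq0$, where $u_i^+$ is joined to column $s(i)$. Its sign is $\prod_iM_{i,s(i)}$. Thus $\sum_H\sgn H=(m-1)!\,\per M$.

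(2) Regard the rows as linear forms $\ell_i=\sum_jM_{ij}x_j$. Then $\per M$ is the coefficient of $x_1\cdots x_m$ in $\prod\ell_i$. It is unchanged if a row $\ell'+\ell''$ is replaced by two rows $\ell'+x_0$ and $\ell''+x_0$, with a new variable $x_0$. After at most $m^2$ such steps, every row has at most three non-zero entries. We keep the notation $M$, $m$ for the new matrix and its size.

Let $E$ index the forms $x_1,\dots,x_m$ and, for each $i$, all forms obtained from $\ell_i$ by changing signs of coefficients. These forms embed $\Z^m$ as a direct summand $\Fl\subset\Z^E$. The images of the basis vectors in $\Z^E/\Fl$ define a bridgeless generalized graph $\Gamma$ with flow lattice $\Fl$. Let $n=1$ on the $x_j$ and the $\ell_i$, and $n=0$ elsewhere. Let $n'=2$ on the $x_j$, and $n'=0$ elsewhere.

Expand $P_{\epsilon,L}$ in the characters $e^{2\pi i(k\xi+k'\eta)}$. Its coefficients $\hat P(k,k')$ are even, and $\pa$ multiplies them by a linear form $u(k,k')$. The regularized integral equals
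\[
 \sum_{k,k'\in\Fl}\ \prod_ju_j\,\prod_i\ell_i(u_1,\dots,u_m)\,\prod_{e\in E}\hat P(k_e,k_e'),
\]
where $u_j=u(x_j,x_j')$ and $x,x'\in\Z^m$ are the coordinates of $k,k'$. The last product is invariant under each substitution $(x_j,x_j')\mapsto(-x_j,-x_j')$. Averaging over these substitutions replaces $\prod u_j\prod\ell_i$ by $\per M\cdot\prod u_j^2$. Hence $W_{(\Gamma,n)}=\per M\cdot W_{(\Gamma,n')}$, and $W_{(\Gamma,n')}\neq0$ by Theorem \ref{main2}(2).
\end{proof}

For example, $M=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ gives a graph with one block and $|n|=4$ for which \eqref{bound} is strict. By Valiant's completeness theorem \cite{V}, a difference of two $\#\mathrm P$ functions can be written, up to a non-zero factor, as the permanent of such a matrix. The non-vanishing of these differences cannot be decided within the polynomial hierarchy unless it collapses \cite{TO,FGHP}. Part (2) uses generalized graphs. We do not know a criterion for $W_{(\Gamma,n)}=0$ that covers every odd decoration of an ordinary graph.

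\appendix
\section{The heat kernel estimate}

We adapt the argument of \cite[Appendix B]{Li}, with the Cauchy--Binet formula in place of the formulas for spanning trees and cuts.

\begin{lem}\label{estimate}
Fix $\tau$, a set $S$ without self-loops, integers $m_e\geq1$ and $\Phi\in C^\infty(E_\tau^d)$. There are $c,C>0$ such that for all $t_e>0$,
\[
 \Big|\int_{E_\tau^d}\Phi\prod_{e\in S}\pa^{m_e}K_{t_e}(a_ez)\,d\mu\Big|\leq C\prod_{e\in S}t_e^{\,c-1}e^{-ct_e}.
\]
\end{lem}
\begin{proof}
By a partition of unity, assume that $\Phi$ is supported in a small ball around a point $z^0$. If $a_ez^0=0$ in $E_\tau$ and $t_e\leq1$, split off the Gaussian term $\pa^{m_e}g_{t_e}(a_e(z-z^0))$ from the factor of $e$. In every case, what remains of this factor is $O(e^{-\delta t_e})$ on the ball, with each of its derivatives, for some $\delta>0$. Expand the product and absorb the remainders into the test function. It then suffices to prove, for any such $S$ and for $t_e\leq1$,
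\begin{equation}\label{local}
 \Big|\int_{\C^d}\Psi\prod_{e\in S}\pa^{m_e}g_{t_e}(a_ez)\Big|\leq C\,\|\Psi\|_{C^{|m|}}\prod_{e\in S}t_e^{\,c-1},
\end{equation}
where $\Psi$ is supported in a fixed ball. After a real linear change of coordinates and integration over the unused variables, we may assume that the row vectors $a_e$ span $\R^d$.

Let $A$ be the matrix with rows $a_e$. Let $B$ run over the bases among these rows, and let $A_B$ be the corresponding square submatrix. By Cauchy--Binet, the matrix $M=\sum_et_e^{-1}a_e^{\mathsf T}a_e$ satisfies
\[
 \det M=\sum_B(\det A_B)^2\prod_{e\in B}t_e^{-1}.
\]
Put $g=\prod_eg_{t_e}(a_ez)$, a constant multiple of $\exp(-z^{\mathsf T}M\bar z/4)$. Let $D_e$ be the holomorphic derivative along the vector $v_e=t_e^{-1}M^{-1}a_e^{\mathsf T}$. Then $D_eg=-\frac{a_e\bar z}{4t_e}\,g$, and so
\[
 \prod_e\pa^{m_e}g_{t_e}(a_ez)=\Big(\prod_eD_e^{m_e}\Big)g .
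\]

The vectors $v_e$ are bounded independently of $t$. To see this, fix a row vector $\theta$, and let $A(s)$ be $A$ with $a_e$ replaced by $a_e+s\theta$. By Cauchy--Binet again,
\[
 1+s\,\theta v_e=\frac{\det(M+s\,t_e^{-1}a_e^{\mathsf T}\theta)}{\det M}=\frac1{\det M}\sum_B\det A_B\,\det A(s)_B\prod_{e'\in B}t_{e'}^{-1}.
\]
This is a convex combination of the numbers $\det A(s)_B/\det A_B$, which do not depend on $t$.

Integration by parts now bounds the left side of \eqref{local} by $C\|\Psi\|_{C^{|m|}}\int g$, and
\[
 \int_{\C^d}g=\frac{(4\pi)^{d-|S|}}{\det M\,\prod_et_e}\leq C\Big(\sum_B\prod_{e\notin B}t_e\Big)^{-1}.
\]
Each $a_e$ is non-zero, so it belongs to at least a proportion $c>0$ of the bases. By the inequality of arithmetic and geometric means, the last sum is at least $\prod_et_e^{1-c}$.
\end{proof}

\section{Large decorations}

\begin{proof}[Proof of Proposition \ref{generic}]
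Since $\V$ factors over blocks, we may assume that $H$ is a single block and $|n|$ is even. The case of a self-loop is clear, so we exclude it. The hyperplanes $k_e=0$ cut $U=\Fl_H\otimes\R$ into finitely many open cones $O$. Let $s_O(n)$ be the sign of $\prod k_e^{n_e}$ on $O$. By \eqref{rho}, with $\alpha$ running over the pairs $(O,\ch)$,
\[
 (4\pi)^{b(H)}\V(H,n)=\sum_{\alpha}\vol(\ch)\,s_O(n)\,J_\alpha(n),\qquad
 J_\alpha(n)=\int_Oe^{-\ell_\alpha(k)}\prod_e\frac{|k_e|^{n_e+1}}{1-e^{-|k_e|}}\,dk .
\]
Here $\ell_\alpha=\sum\theta_e|k_e|$, where $\theta_e=\{a_ex_\ch\}$ if $k_e>0$ on $O$ and $\theta_e=1-\{a_ex_\ch\}$ otherwise. It is linear on $O$, and all $\theta_e$ are positive.

For $\nu\in(0,\infty)^H$, the function $\sum\nu_e\log|k_e|-\ell_\alpha(k)$ has negative definite Hessian on $O$. It tends to $-\infty$ at the boundary and at infinity. So it has a unique maximum point $k_\alpha(\nu)$, with value $\varphi_\alpha(\nu)$. Both are real analytic in $\nu$, and
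\begin{equation}\label{gradient}
 \pa\varphi_\alpha/\pa\nu_e=\log|k_{\alpha,e}(\nu)| .
\end{equation}
Differentiating the equation $\sum\nu_e\,dk_e/k_e=d\ell_\alpha$ shows that the Hessian sends $\pa k_\alpha/\pa\nu_e$ to $-dk_e/k_e$. Hence the vectors $\pa k_\alpha/\pa\nu_e$ span $U$.

Suppose that $\varphi_\alpha=\varphi_{\alpha'}$ identically. By \eqref{gradient}, $k_{\alpha'}(\nu)=\varepsilon k_\alpha(\nu)$ for a fixed diagonal matrix of signs $\varepsilon$. Differentiating gives $\varepsilon U=U$. So $\Fl_H$ splits according to the signs in $\varepsilon$, and $\varepsilon=\pm1$ because $H$ is one block. Thus $O'=\pm O$, and $s_{O'}(n)=s_O(n)$ since $|n|$ is even.

Now write $n=N\nu$ and rescale $k$ by $N$. Using $1\leq|k_e|/(1-e^{-|k_e|})\leq1+|k_e|$, Laplace's method gives
\[
 \log J_\alpha(n)=|n|\log N+N\varphi_\alpha(\nu)+O(\log N),
\]
uniformly for $\nu$ in compact sets. Let $Z$ be the union of the zero sets of those differences $\varphi_\alpha-\varphi_{\alpha'}$ which are not identically zero. It is closed in $(0,\infty)^H$ and has measure zero. Choose a finite union $K$ of closed cubes in $(0,1)^H\setminus Z$, with volume arbitrarily close to one. For $\nu\in K$, the terms with maximal $\varphi_\alpha(\nu)$ all have the same sign. They exceed the other terms by a factor exponentially large in $N$, uniformly on $K$. So for large $N$ we have $\V(H,n)\neq0$ whenever $n\in NK$ and $|n|$ is even. Counting the lattice points in $NK$ proves the proposition.
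\end{proof}

\end{document}
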